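\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\cL}{{\cal L}}
\newcommand{\LT}{{\rm LT}}

\begin{document}

\begin{center}
{\Large\bf Bounds on the Enhancement of the Neutrino-Nucleon Cross Section by High Gluon Density Effects}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Geometric scaling has been proposed to enhance the ultra-high energy neutrino nucleon cross section by an order of magnitude. We derive bounds on this effect from the leading order all twist evolution equations, for three colors and without a mean field approximation. The all twist cross section never exceeds the one obtained by linear (BFKL) evolution of the same initial condition. For a nucleon of fixed area, it exceeds the double logarithmic leading twist cross section by at most $(M_W^2/Q_0^2)^{\delta}$ at any energy, up to logarithms, where $Q_0$ is the initial saturation scale and $\delta\simeq0.095$. The Balitsky-Kovchegov equation attains this exponent at fixed coupling. With a running coupling, no power of $M_W$ survives. At fixed coupling and $\ab\ln(x_0/x)\le2$, the enhancement is at most a factor of four.
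\end{abstract}

\section{Introduction}

Neutrino telescopes need the neutrino nucleon cross section to turn event rates into fluxes. It has been measured up to $10^7$ GeV \cite{icecube} and is known to high order in collinear factorization \cite{collinear}. At $E_\nu\sim10^{12}$ GeV, however, the scattering probes $x\sim10^{-8}$ and below, where the gluon field is strong and its evolution is nonlinear \cite{glr}.

Jalilian-Marian \cite{jjm} used the all twist formalism of \cite{mv} to express the cross section through the dipole amplitude. He observed that the geometric scaling region \cite{iim,mt} reaches $Q^2\sim M_W^2$ at these energies. From the scaling form of the amplitude he estimated an enhancement of $(M_W^2/Q_s^2)^{0.36}\sim10$ over leading twist, and of about $3$ over linear BFKL evolution \cite{bfkl}.

Later calculations did not find it. Machado \cite{machado} saw no enhancement in a scaling model fitted to HERA data, and noted that the reference amplitude $r_t^2Q_s^2$ of \cite{jjm} lacks DGLAP evolution. Other saturation calculations gave a reduction by about two at $10^{12}$ GeV \cite{kk,hj}. Albacete, Illana and Soto-Ontoso \cite{ais} solved the Balitsky-Kovchegov (BK) equation \cite{bk} with running coupling and found a reduction by up to $4.5$ at $10^{14}$ GeV. Analytic limits on the growth with energy start from an assumed form of $F_2$ \cite{froissart}.

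These results concern particular models or fits, and the nonlinear evolution in them is of mean field type. They do not determine how large an enhancement the all twist theory allows. For three colors that theory is the JIMWLK hierarchy \cite{bk,jimwlk}, which does not close. Simulations find that it evolves slightly more slowly than BK \cite{kkrw}, but its nonlinear term is a product of complex amplitudes, and even the sign of this term is not evident.

Here we fix that sign and use it to bound the cross section. The comparison with linear evolution is eq.~(\ref{eq:res1}). The comparison with leading twist at all energies is eq.~(\ref{eq:res2}), and eq.~(\ref{eq:res3}) shows that its exponent is attained by BK evolution. Eq.~(\ref{eq:res4}) gives a numerical bound. We use the constraint on $SU(3)$ traces discussed by Lappi, Ramnath, Rummukainen and Weigert \cite{lrrw}, and the comparison method familiar from reaction-diffusion equations \cite{aw}. Our comparison functions are modeled on the approximate solutions of \cite{glr,iim,mt}, which we turn into upper bounds.

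\section{The all twist cross section}

We consider the region $x\le x_0\sim10^{-2}$ and set $Y=\ln(x_0/x)$. Larger $x$ adds the same positive amount to all the cross sections we compare, and is left out. For $W$ exchange with $n$ massless quark doublets \cite{jjm,kk},
\begin{equation}
\frac{d\sigma}{dx\,dQ^2}=\frac{G_F^2}{2\pi x}\,
\frac{(1-y+y^2/2)F_T+(1-y)F_L}{(1+Q^2/M_W^2)^2},
\qquad y=\frac{Q^2}{xs},
\label{eq:cs}
\end{equation}
\begin{equation}
F_{T,L}=\frac{nN_cQ^2}{2\pi^4}\int\frac{d^2r_t}{r_t^2}\,
\varphi_{T,L}(Q^2r_t^2)\int d^2b_t\,N(r_t,b_t,Y).
\label{eq:F}
\end{equation}
With $\kappa^2=z(1-z)u$, the weights are
\begin{equation}
\varphi_T(u)=\int_0^1\! dz\,[z^2+(1-z)^2]\,\kappa^2K_1^2(\kappa),\quad
\varphi_L(u)=\int_0^1\! dz\,4z(1-z)\,\kappa^2K_0^2(\kappa).
\end{equation}
The amplitude for a dipole with end points $x_1,x_2$ and size $r_t=r_{12}=|x_1-x_2|$ is built from Wilson lines,
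\begin{equation}
N_{12}={\rm Re}\,\langle T_{12}\rangle,\qquad
T_{12}=1-\frac{1}{N_c}{\rm Tr}\,V(x_1)V^\dagger(x_2).
\end{equation}
The average is taken with a positive, normalized weight. The first equation of the hierarchy reads
\begin{equation}
\partial_YN_{12}=(\cL N)_{12}-\int d^2x_3\,{\cal K}\;{\rm Re}\,\langle T_{13}T_{32}\rangle,
\label{eq:bal}
\end{equation}
\begin{equation}
(\cL f)_{12}\equiv\int d^2x_3\,{\cal K}\,(f_{13}+f_{32}-f_{12}).
\end{equation}
At fixed coupling ${\cal K}=\ab r_{12}^2/(2\pi r_{13}^2r_{32}^2)$, with $\ab=\alpha_sN_c/\pi$. In this section we allow any kernel with $0\le{\cal K}\le{\rm const}\cdot r_{12}^2/(r_{13}^2r_{32}^2)$.

By a solution we mean one that is continuous, is differentiable in $Y$ for $Y>0$, and makes the integrals converge absolutely. We also assume a weak form of color transparency: on each bounded range of $Y$, $N\le{\rm const}\cdot r_t^{\epsilon}$ for some $0<\epsilon\le1$.

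\subsection{Sign of the nonlinear term}

The eigenvalues of $g\in SU(3)$ have product one, so they can be written as $u_1\bar u_2$, $u_2\bar u_3$, $u_3\bar u_1$ with $|u_i|=1$. Then
\begin{equation}
3+2\,{\rm Re\,Tr}\,g=|u_1+u_2+u_3|^2\ge0 .
\end{equation}
Apply this to $g$ and to $e^{\pm2\pi i/3}g$, which are also in $SU(3)$. For $T=1-\frac13{\rm Tr}\,g$ we get
\begin{equation}
0\le{\rm Re}\,T\le\frac32,\qquad |{\rm Im}\,T|\le\frac{{\rm Re}\,T}{\sqrt3}.
\end{equation}
This is the triangle used in \cite{lrrw} to limit the odderon. It implies, in every field configuration,
\begin{equation}
{\rm Re}\,(T_{13}T_{32})\ \ge\ \frac23\,{\rm Re}\,T_{13}\;{\rm Re}\,T_{32}\ \ge\ 0 .
\label{eq:sign}
\end{equation}
Unitarity alone does not give this sign. For $N_c\ge5$ the allowed values $T_{13}=T_{32}=1-e^{2\pi i/N_c}$ make the left side equal to $-4\sin^2(\pi/N_c)\cos(2\pi/N_c)<0$.

Averaging, we find that for three colors the hierarchy closes as an inequality,
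\begin{equation}
0\le N\le\frac32,\qquad \partial_YN\le\cL N .
\label{eq:closed}
\end{equation}
A solution of the BK equation with $0\le N\le1$ also obeys (\ref{eq:closed}). Our upper bounds use nothing else about the dynamics, so they apply in both cases.

\subsection{Comparison with linear evolution}

Inequality (\ref{eq:closed}) cannot simply be iterated, because the virtual term in $\cL$ is negative and separately divergent. We use the following comparison principle instead.

\emph{Let $B\ge0$ be continuous and differentiable in $Y>0$, with $\cL B$ absolutely convergent. Suppose that $B\ge N$ at $Y=0$, and that $\partial_YB\ge\cL B$ at every point where $B<N$. Then $N\le B$ everywhere.}

To prove it, set $\eta=\epsilon/2$ and $h_{12}=r_{12}^\eta(1+|x_1|^\eta+|x_2|^\eta)$. Write $p=(r_{13}/r_{12})^\eta$ and $q=(r_{32}/r_{12})^\eta$. The triangle inequality gives
\[
|x_3|^\eta\le|x_2|^\eta+q\,r_{12}^\eta,\qquad r_{12}^\eta\le|x_1|^\eta+|x_2|^\eta .
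\]
Hence $h_{13}\le p(1+q)h_{12}$, and likewise $h_{32}\le q(1+p)h_{12}$, so that
\begin{equation}
h_{13}+h_{32}-h_{12}\le(p+q-1+2pq)\,h_{12}.
\end{equation}
The bracket is non-negative. It vanishes like a power as $x_3\to x_1$ or $x_2$, and grows no faster than $|x_3|$. By scale invariance, $\cL h\le ch$ with a finite constant $c$.

Now take $\mu>0$ and consider $f=N-B-\mu e^{(c+1)Y}h$ on a bounded range of $Y$. It is negative at $Y=0$. It is also negative for small $r_{12}$, by color transparency, and for large $|x_1|+|x_2|$, since $N\le3/2$. If $f$ ever reaches zero, it therefore does so at a first rapidity and for some dipole. At that point $\partial_Yf\ge0$, while $\cL f\le0$ because $f\le0$ for all other dipoles. Since $B<N$ there, we also have
\begin{equation}
\partial_Yf\le\cL f-\mu e^{(c+1)Y}h<0 ,
\end{equation}
a contradiction. Letting $\mu\to0$ proves the principle.

Choose for $B$ a non-negative solution $N_{\rm BFKL}$ of the linear equation $\partial_YB=\cL B$ with the same initial condition as $N$. Then $N\le N_{\rm BFKL}$. The weights in (\ref{eq:cs}) and (\ref{eq:F}) are non-negative, so
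\begin{equation}
\boxed{\ \frac{d\sigma}{dx\,dQ^2}\le\frac{d\sigma_{\rm BFKL}}{dx\,dQ^2}\ }
\label{eq:res1}
\end{equation}
at every energy, for any initial condition and any impact parameter profile. The same holds for $Z$ exchange and for massive quarks, since each boson helicity contributes a non-negative lepton flux times a squared wave function times $N$. In particular, the factor of $3$ over BFKL estimated in \cite{jjm} cannot arise when both amplitudes evolve from a common input.

\section{Enhancement over the leading twist cross section}

As in \cite{jjm,ais}, we now take a homogeneous and isotropic nucleon of fixed area $A$, so that $\int d^2b_t\,N=A\,N(\rho,Y)$. We use the variables
\begin{equation}
\rho=\ln\frac{1}{r_t^2Q_0^2},\qquad L=\ln\frac{M_W^2}{Q_0^2}\ge1,
\end{equation}
and integrate the cross section over $Q^2\ge Q_0^2$. The initial condition is only required to satisfy
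\begin{equation}
N(\rho,0)\le\min(1,e^{-\rho}),
\label{eq:init}
\end{equation}
as the form $1-\exp(-r_t^2Q_0^2)$ of \cite{gbw} does.

The coupling in the kernel is a function $\ab(\rho)$ of the parent dipole size. We take it positive, continuous, non-increasing, and constant for $\rho\le0$. The two cases of interest are a fixed coupling and the one loop coupling\footnote{We do not claim that the parent dipole prescription can be realized by a positive weight at finite $N_c$. With running coupling, the results of this section apply to the BK equation and to any $SU(3)$ ensemble that obeys (\ref{eq:bal}) with this kernel.}
\begin{equation}
\ab(\rho)=\frac{\beta}{\rho+\rho_0}\quad(\rho>0),\qquad\rho_0=\ln\frac{Q_0^2}{\Lambda^2}>0 .
\label{eq:run}
\end{equation}
For $0<{\rm Re}\,\gamma<1$ one has the standard relation
\begin{equation}
\cL\,e^{-\gamma\rho}=\ab(\rho)\chi(\gamma)e^{-\gamma\rho},\qquad
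\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).
\end{equation}
With $a=1-\gamma$, we split off the collinear pole,
\begin{equation}
\chi=\frac1a+\Psi(a),\qquad
\Psi(a)=\int_0^\infty\! du\,\frac{e^{au}+e^{-au}-2}{e^u-1}=2\sum_{k\ge1}\zeta(2k+1)\,a^{2k}.
\label{eq:Psi}
\end{equation}

The leading twist amplitude is defined by keeping only this pole, which gives DGLAP evolution in the double logarithmic approximation:
\begin{equation}
\partial_YN_\LT(\rho)=\ab(\rho)\int_0^\infty\! du\,e^{-u}N_\LT(\rho-u),\qquad
N_\LT(\rho,0)=\min(1,e^{-\rho}).
\label{eq:LT}
\end{equation}
Inserting $N_\LT$ in (\ref{eq:F}) defines $\sigma_\LT$. Iteration of (\ref{eq:LT}) shows that $N_\LT$ increases with $Y$ and does not increase with $\rho$. For $\rho\ge0$, the function $g=e^\rho N_\LT\,\ab(0)/\ab(\rho)$ obeys $\partial_Yg\ge\int_0^\rho d\rho'\,\ab\,g$ and starts from $g\ge1$. Iterating this inequality gives
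\begin{equation}
N_\LT\ge\frac{\ab(\rho)}{\ab(0)}\,e^{-\rho}I_0(Z),\qquad
Z=2\sqrt{Y\xi},\qquad\xi(\rho)=\int_0^\rho d\rho'\,\ab(\rho').
\label{eq:LTlow}
\end{equation}

\subsection{Upper bound on the dipole amplitude}

The ratio $\chi(\gamma)/\gamma$ has its minimum $v\simeq4.883$ at $\gamma_c\simeq0.6275$. Let $w_c=\chi(\gamma_c)=v\gamma_c\simeq3.065$, and define $\rho_s(Y)$ by $d\rho_s/dY=v\,\ab(\rho_s)$ with $\rho_s(0)=0$.

The function $B_1=\frac32e^{-\gamma_c(\rho-\rho_s)}$ lies above (\ref{eq:init}) at $Y=0$. If $B_1<N$ at some point, then $\rho>\rho_s$ there, and $\partial_YB_1=w_c\,\ab(\rho_s)B_1\ge\cL B_1$. The comparison principle gives
\begin{equation}
N(\rho,Y)\le\frac32\,e^{-\gamma_c(\rho-\rho_s(Y))}.
\label{eq:scal}
\end{equation}
The geometric scaling form is thus an upper bound at all $\rho$ and $Y$.

For smaller dipoles we need a better bound. Define the continuous increasing function
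\begin{equation}
\gamma_*(w)=\begin{cases}
w/v, & 0<w\le w_c,\\
\text{the root of $\chi(\gamma)=w$ in $(\gamma_c,1)$}, & w>w_c .
\end{cases}
\end{equation}
For $\omega>0$ set
\begin{equation}
\Phi_\omega(\rho)=\int_0^\rho d\rho'\,\gamma_*\big(\omega/\ab(\rho')\big),\qquad
B=\frac32\,e^{\omega Y-\Phi_\omega(\rho)}.
\end{equation}
The function $\Phi_\omega$ is convex, with slope between $0$ and $1$, so $B\ge N$ at $Y=0$. Consider a point where $B<N$. There $\Phi_\omega(\rho)>\omega Y$, and so $\rho>0$.

Suppose that $\omega/\ab(\rho)\le w_c$ at this point. Then $\Phi_\omega'=\omega/(v\ab)\le\gamma_c$ on $[0,\rho]$. Since $Y=\int_0^{\rho_s}d\rho'/(v\ab)$, it follows that $\rho>\rho_s$ and $\Phi_\omega(\rho)-\omega Y\le\gamma_c(\rho-\rho_s)$. This gives $B\ge B_1\ge N$, a contradiction.

Therefore $\omega/\ab(\rho)>w_c$, and $\gamma=\Phi_\omega'(\rho)$ satisfies $\ab(\rho)\chi(\gamma)=\omega$. By convexity, $B(\rho')\le B(\rho)e^{-\gamma(\rho'-\rho)}$ for all $\rho'$, with equality at $\rho'=\rho$. Hence $\cL B\le\ab\chi(\gamma)B=\partial_YB$ at this point. The comparison principle now gives
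\begin{equation}
N(\rho,Y)\le\frac32\,e^{\omega Y-\Phi_\omega(\rho)}\qquad\text{for every }\omega>0 .
\label{eq:ceil}
\end{equation}

\subsection{The largest possible enhancement}

The anomalous dimension in (\ref{eq:ceil}) is $1-\gamma_*(w)$, while that of (\ref{eq:LT}) is $1/w$. The enhancement is controlled by their difference,
\begin{equation}
\Delta(w)=1-\gamma_*(w)-\frac1w .
\end{equation}
For $w\le w_c$ we have $\Delta=1-w/v-1/w$, which is largest at $w=\sqrt v<w_c$. For $w>w_c$ we have $\Delta=a^2\Psi/(1+a\Psi)$ with $a=1-\gamma_*(w)$. This is positive and increases with $a$, so it decreases with $w$. Therefore
\begin{equation}
\max_w\Delta(w)=\delta\equiv1-\frac{2}{\sqrt v}\simeq0.095 .
\end{equation}

Let $D\ge0$ be a number such that $\int_0^\rho d\rho'\,\Delta(\omega/\ab(\rho'))\le D$ for all $\omega>0$ and $0\le\rho\le L$. For any coupling we can take $D=\delta L$.

For the coupling (\ref{eq:run}), there is a choice independent of $L$. The integral equals $(\rho_0/w_0)\int_{w_0}^{w_1}\Delta\,dw$, with $w_0=\omega/\ab(0)$ and $w_1=\omega/\ab(\rho)$. Since $\Delta$ changes sign once, from negative to positive, this is either non-positive or bounded by its value at $w_1=\infty$. Integration by parts, with $a_c=1-\gamma_c$, gives
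\begin{equation}
\int_{w_c}^\infty\!\Delta\,dw=1-a_cw_c+\ln(a_cw_c)+\int_0^{a_c}\!\Psi\,da\simeq0.036 .
\end{equation}
The function $\int_{w_0}^\infty\Delta\,dw-0.13\,w_0$ is largest where $\Delta(w_0)=-0.13$, at $w_0\simeq1.107$. Its value there is $0.103+0.036-0.144<0$, the first term being the integral from $w_0$ to $w_c$. So we can take $D=0.13\,\rho_0$.

We now pass to the cross section. The symbol $\lesssim$ denotes an inequality up to a purely numerical constant, and we put $\Omega=\sqrt L\,e^D\,\ab(0)/\ab(L)$.

The function $\varphi_T$ is positive and continuous, with $\varphi_T(0)=2/3$ and $u\varphi_T(u)\to8/3$ at large $u$. Also $\varphi_L\le2\varphi_T$, since $K_0<K_1$. The combination of the two in (\ref{eq:cs}) therefore lies between constant multiples of $1/(1+u)$. It follows that $x\,d\sigma/dx$ lies between constant multiples of $G_F^2A\int d\rho\,W N$, where
\begin{equation}
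W(\rho)=\int_{Q_0^2}^{xs}\frac{Q^2\,dQ^2}{(1+Q^2/M_W^2)^2\,(1+Q^2r_t^2)} ,
\label{eq:W}
\end{equation}
and similarly for $\sigma_\LT$. We need two properties of this weight,
\begin{equation}
W(\rho)\ge\frac{W(L)}{e}\ \ (L-1\le\rho\le L),\qquad
W(\rho)\lesssim(1+\rho-L)W(L)\ \ (\rho\ge L).
\label{eq:Wprop}
\end{equation}
The first is immediate, and so is the second when $xs\le M_W^2$. When $xs>M_W^2$, the second follows from $W(L)\gtrsim M_W^4$ and $W(\rho)\le M_W^4[\frac12+\ln(1+e^{\rho-L})]$, which is obtained by splitting the integral at $M_W^2$.

Consider first $0<\rho\le L$. Choosing $\omega=\sqrt{\xi/Y}$ gives
\begin{equation}
\omega Y-\Phi_\omega(\rho)=Z-\rho+\int_0^\rho d\rho'\,\Delta\ \le\ Z-\rho+D .
\label{eq:saddle}
\end{equation}
If $Z\le4L$, then $e^Z\lesssim\sqrt L\,I_0(Z)$, and (\ref{eq:LTlow}) and (\ref{eq:ceil}) give $N\lesssim\Omega N_\LT$. If $Z>4L$, then $e^{-\rho}I_0(Z)>1$, and the same follows from $N\le3/2$. It also holds for $\rho\le0$, where $N_\LT\ge1$.

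For $\rho>L$ we use (\ref{eq:ceil}) and the convexity of $\Phi_\omega$:
\begin{equation}
J\equiv\int_L^\infty\! d\rho\,(1+\rho-L)N\le\frac{3}{\gamma^2}\,e^{\omega Y-\Phi_\omega(L)},
\qquad\gamma=\gamma_*\big(\omega/\ab(L)\big).
\end{equation}
Evaluate $\xi$ and $Z$ at $\rho=L$, and note that $\xi\ge L\ab(L)$. If $Z\le4L$, the choice $\omega=\sqrt{\xi/Y}$ has $\omega/\ab(L)\ge2L/Z\ge1/2$. Then (\ref{eq:saddle}) gives $J\lesssim\sqrt L\,e^{D-L}I_0(Z)$. If $Z>4L$, the choice $\omega=1/Y$ has $\omega/\ab(L)\ge4/Z^2$. Then $J\lesssim Z^4\lesssim e^{-Z/4}I_0(Z)\le e^{-L}I_0(Z)$. In both cases $J\lesssim\Omega N_\LT(L)$. By (\ref{eq:Wprop}) and the monotonicity of $N_\LT$,
\begin{equation}
\int_L^\infty\! d\rho\,WN\lesssim\Omega\,W(L)N_\LT(L)\lesssim\Omega\int_{L-1}^L\! d\rho\,WN_\LT .
\end{equation}

Adding the two regions gives $d\sigma/dx\lesssim\Omega\,d\sigma_\LT/dx$. After integration over $x$ we obtain, at every neutrino energy,
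\begin{equation}
\boxed{\ \frac{\sigma}{\sigma_\LT}\le C\sqrt L\times
\begin{cases}
(M_W^2/Q_0^2)^{\delta}, & \text{fixed coupling},\\[2pt]
(1+L/\rho_0)\,(Q_0^2/\Lambda^2)^{0.13}, & \text{running coupling},
\end{cases}}
\label{eq:res2}
\end{equation}
where $C$ is a pure number.\footnote{An initial condition with a logarithm, $N\le(1+\rho)e^{-\rho}$ for $\rho>0$, costs at most one more factor of $L$ when $L\ge3$. Since $1+\rho\le Le^{\rho/L}$, the same proof applies with $B_1$ and $B$ multiplied by $L$ and $\gamma_*$ replaced by $\min(\gamma_*,1-1/L)$. This raises $D$ by at most one.} For $Q_0=1$ GeV and $\Lambda=0.2$ GeV, the two power factors are $2.3$ and $1.5$. For comparison, at the edge of the scaling region, $Q_s^4=M_W^2Q_0^2$, the estimate of \cite{jjm} is $(M_W^2/Q_0^2)^{0.18}$.

\subsection{From maximal enhancement to suppression}

Consider the BK equation with fixed $\ab<1/2$ and initial condition $1-\exp(-r_t^2Q_0^2)$. We use the published result that its saturation front moves with speed $v$ \cite{mt,mp}. We need it in the following form: for each $v'<v$ and all large enough $Y$, $N\ge1/2$ when $\rho\le v'\ab Y$.

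Fix $v'<v$ and choose the energy so that $\ab\ln(x_0s/M_W^2)=L/v'$. For large $L$ we then have $N\ge1/2$ when $\rho\le L$ and $1\le xs/M_W^2\le2$. This region alone gives $\sigma\gtrsim G_F^2AM_W^4$.

On the other hand, $e^{-(1-a)\rho+\ab Y/a}$ solves (\ref{eq:LT}) for $0<a<1$ and lies above its initial condition, so it bounds $N_\LT$. Take $a=1/\sqrt v$ and integrate over $\rho$, then over $Y\le\ln(x_0s/Q^2)$, and finally over $q=Q^2/M_W^2$:
\begin{equation}
\sigma_\LT\lesssim\frac{G_F^2AM_W^4}{\ab}\;
e^{-(1-1/\sqrt v-\sqrt v/v')L}\int_0^\infty\! dq\,\frac{q^{\,a-\ab/a}}{(1+q)^2}.
\end{equation}
The last integral converges. Letting $L\to\infty$ and then $v'\to v$, and using (\ref{eq:res2}), we find
\begin{equation}
\boxed{\ \sup_{E_\nu}\frac{\sigma_{\rm BK}}{\sigma_\LT}
=\left(\frac{M_W^2}{Q_0^2}\right)^{\delta+o(1)}\quad\text{as }M_W/Q_0\to\infty .\ }
\label{eq:res3}
\end{equation}
The maximal exponent is reached at $\ab Y\simeq L/v\simeq0.205\,L$, when the saturation scale arrives at $M_W$.

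Suppression follows soon afterwards, and here the argument again covers three colors. Eq.~(\ref{eq:W}) gives $W\le M_W^4e^{\rho-L}$ for $\rho\le L$, and $W\lesssim M_W^4(1+\rho-L)$ for $\rho\ge L$. Together with $N\le3/2$ and (\ref{eq:scal}), this yields
\begin{equation}
x\frac{d\sigma}{dx}\lesssim G_F^2AM_W^4\,\big[1+\max(0,\rho_s-L)\big]^2 .
\label{eq:black}
\end{equation}
At fixed coupling and $xs\ge M_W^2$, eqs.~(\ref{eq:LTlow}) and (\ref{eq:Wprop}) give $x\,d\sigma_\LT/dx\gtrsim G_F^2AM_W^4e^{-L}I_0(2\sqrt{\ab YL})$. For $\ab Y=\tau L$, the ratio of the two is at most $e^{-(2\sqrt\tau-1)L}$ up to powers of $\tau L$. This is a power suppression for every $\tau>1/4$.

Integrating (\ref{eq:black}) over $Y\le\ln(x_0s/Q_0^2)$ gives $\sigma=O(\ln^3s)$ at fixed coupling. With running coupling $\rho_s^2\le2v\beta Y$, and $\sigma=O(\ln^2s)$.

\subsection{A numerical bound}

The constant in (\ref{eq:res2}) has not been optimized, and $L$ is only about $9$ in practice. We therefore give a second argument that keeps all prefactors. Take a fixed coupling, and write $t=\ab Y$ and $G=e^\rho N_\LT$. Then
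\begin{equation}
G(\rho,t)=\int_{{\rm Re}\,a=1/2}\frac{da}{2\pi i}\,\frac{e^{a\rho+t/a}}{a(1-a)} .
\end{equation}
The BFKL solution with the same initial condition has an extra factor $e^{t\Psi(a)}$ in the integrand. By (\ref{eq:Psi}) and the L\'evy-Khintchine formula, $e^{t\Psi(a)}=\int dP_t(X)\,e^{aX}$ for a probability distribution $P_t$. (A description of the full BFKL evolution as a L\'evy process is given in \cite{levy}.) The comparison principle then gives
\begin{equation}
N(\rho,t)\le e^{-\rho}\int dP_t(X)\,G(\rho+X,t).
\label{eq:smear}
\end{equation}

For $\rho\le0$ one has $G=e^{\rho+t}$. For $\rho>0$, substitution in (\ref{eq:LT}) verifies that
\begin{equation}
G=\sum_{j\ge0}t^jf_j(t\rho),\qquad f_j(u)=\sum_{k\ge0}\frac{u^k}{k!\,(k+j)!},\qquad
\hat a\equiv\partial_\rho\ln G=1-\frac{f_0(t\rho)}{G}.
\label{eq:series}
\end{equation}
A ratio of power series with non-negative coefficients is monotonic if the ratio of the coefficients is. Hence $f_j/f_0$ decreases with $u$, and $u^jf_j/f_0$ increases. It follows that $\hat a$ decreases with $\rho$ and increases with $t$. Since $\hat a<1$ for $\rho>0$, the function $\ln G$ is concave on the whole $\rho$ axis. So $G(\rho+X)\le G(\rho)e^{\hat aX}$, and (\ref{eq:smear}) gives $N\le e^{t\Psi(\hat a)}N_\LT$ for $\rho>0$.

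Choose a dividing point $\rho_*>0$. Use this last bound for $\rho\ge\rho_*$, and $N\le3/2$ for $\rho\le\rho_*$. By monotonicity, for all $\rho$ and all $t_1\le t\le t_2$,
\begin{equation}
\frac{N}{N_\LT}\le\max\left\{\frac{3}{2N_\LT(\rho_*,t_1)},\ e^{t_2\Psi(\hat a(\rho_*,t_2))}\right\}.
\end{equation}
Three intervals cover $t\le2$. The entries below follow from (\ref{eq:Psi}) and (\ref{eq:series}). Terms with $k\le11$ suffice at this accuracy, and the sums can be checked by hand.
\begin{center}
\begin{tabular}{cccccc}
$t_1$ & $t_2$ & $\rho_*$ & $N_\LT(\rho_*,t_1)$ & $\hat a(\rho_*,t_2)$ & $t_2\Psi(\hat a)$\\ \hline
$0$ & $1.1$ & $0.9$ & $e^{-0.9}>0.40$ & $1-\frac{2.264}{5.213}<0.570$ & $<1.22$\\[3pt]
$1.1$ & $1.7$ & $4.0$ & $22.43\,e^{-4}>0.41$ & $1-\frac{33.04}{66.85}<0.507$ & $<1.37$\\[3pt]
$1.7$ & $2.0$ & $6.1$ & $179.4\,e^{-6.1}>0.40$ & $1-\frac{166.4}{318.0}<0.478$ & $<1.38$
\end{tabular}
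\end{center}
Since $1.5/0.40<4$ and $1.38<\ln4$, we have $N\le4N_\LT$ for all dipole sizes. Therefore
\begin{equation}
\boxed{\ \frac{d\sigma}{dx\,dQ^2}\le4\,\frac{d\sigma_\LT}{dx\,dQ^2}
\qquad\text{for all $Q^2$, if }\ \ab\ln\frac{x_0}{x}\le2 .\ }
\label{eq:res4}
\end{equation}

Take $x_0=10^{-2}$. With $\alpha_s=0.12$, the condition holds for $x\ge3\times10^{-10}$, which includes $x=M_W^2/s$ up to $E_\nu=10^{13}$ GeV. Alternatively, one can fix the coupling by $v\ab=0.28$, the growth exponent of $Q_s^2$ used in \cite{jjm}. For $Q_0^2\ge0.1$ GeV$^2$, the bound then covers the whole phase space, and hence the total cross section, up to $E_\nu=10^{15}$ GeV.

\section{Discussion}

We have shown that for three colors the nonlinear terms of leading order all twist evolution can only lower the neutrino nucleon cross section. Any excess over leading twist must come from the non-collinear part $\Psi$ of the linear kernel, and saturation limits how far it can grow. At fixed coupling the limit is the power $\delta=1-2/\sqrt v$ of $M_W^2/Q_0^2$, and BK evolution reaches it. With running coupling the excess is at most logarithmic in $M_W$. The sequence of enhancement followed by suppression anticipated in \cite{jjm} does occur at fixed coupling, but an order of magnitude is excluded in the range of (\ref{eq:res4}).

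These statements have definite limits. They need a non-negative kernel, and so do not cover the full next-to-leading order evolution. Pomeron loops are not included. Our leading twist reference is double logarithmic evolution with the same coupling, started from the envelope (\ref{eq:init}) of the initial condition, rather than a global fit of parton distributions. Eq.~(\ref{eq:res1}) allows any impact parameter dependence, but Section 3 keeps the nucleon area fixed and so omits the growth caused by long range tails \cite{tails}. Finally, the lower bound in (\ref{eq:res3}) rests on the known speed of the BK front. We have not shown that $\delta$ is attained for three colors.

For neutrino observatories, the consequence is that within this framework linear small $x$ evolution gives an upper limit on the interaction probability and on the opacity of the Earth. Because (\ref{eq:res1}) is differential, the limit survives any cut on inelasticity. A cross section measured above it could not be attributed to geometric scaling.

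\end{document}
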